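\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Iter}{Iter}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SFfrom}{\overrightarrow{\SF}}
\newcommand{\SFto}{\overleftarrow{\SF}}
\newcommand{\RR}{\mathbb R}
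\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bc}{\mathbf c}
\newcommand{\pd}{{p^\vee}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Elastic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Thurston proved that the embedding energy of a homotopy class of maps between elastic graphs equals its stretch factors for Dirichlet energy and for extremal length. We prove this equality when the domain is any compact length space with any finite measure, and for all exponents. The equality fails for general ranges. There we show that the Dirichlet stretch factor is the least energy of a smeared map. For graphs, we also show that Thurston's iteration converges to the optimum from every positive starting point, and that one can decide in polynomial time whether one network is looser than another.
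\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Broader context}

This paper is about the following question.

\begin{question}\label{q:main}
When does an elastic body store less energy than a given network of elastic bands, however the two are stretched? How hard is this to decide?
\end{question}

When the body is itself a network, the first part was answered by D.~Thurston \cite[Theorem~1]{Thu19}. For a homotopy class $[\phi]\colon G_1\to G_2$ of maps between marked elastic graphs, he proved that
\begin{equation}\label{eq:thurston}
\Emb[\phi]=\SF_{\Dir}[\phi]=\SF_{\EL}[\phi].
\end{equation}
The first quantity is an infimum over maps in the class. The other two are the largest factors by which $\phi$ can increase Dirichlet energy and extremal length. This identity is a basic tool in his characterization of rational maps \cite{Thu20} and in later work on conformal dimension \cite{PT}.

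Thurston defines the embedding energy for maps between general metric measure spaces as well, but does not extend \eqref{eq:thurston} to them \cite[Appendix~A]{Thu19}. His proof depends on the combinatorics of the domain. It uses a max-flow/min-cut theorem, the existence of piecewise-linear (PL) harmonic maps, and an induction over subgraphs.

We show that no hypothesis on the measure or the dimension of the domain is needed. The reason is that the least Dirichlet energy of a map to a graph is a \emph{convex} function of the edge lengths and a \emph{concave} function of their squares. The same two properties answer the second part of Question~\ref{q:main} for networks.

\subsection{Definitions and results}

Fix $1\le p\le q<\infty$, and write $r^\vee$ for the H\"older conjugate of $r$. The case of \eqref{eq:thurston} is $p=q=2$.

\begin{definition}
A \emph{marked length space} is a length space with a closed, possibly empty, set of marked points. Distinct components are at infinite distance. \emph{Maps} are Lipschitz and take marked points to marked points, and homotopies also respect the marking. We write
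\[
\abs{f'}(x)\coloneqq\lim_{r\to0}\Lip\bigl(f|_{B(x,r)}\bigr).
\]
An \emph{elastic space} is a compact marked length space with a finite Borel measure.

A \emph{length graph} is a finite graph with positive edge lengths, whose marked points are vertices. A \emph{measured graph} is a length graph with a measure that is a positive multiple of arc length on each edge. If the measure is arc length itself, it is an \emph{elastic graph}, and the length $\alpha(e)$ of an edge is its elastic constant.
\end{definition}

Below, $(X,\mu)$ and $(Y,\nu)$ are elastic spaces and $\phi\colon X\to Y$ is a map. Square brackets around a map in an energy or a length denote the infimum over its homotopy class.

\begin{definition}
A map $f$ from $X$ to a marked length space has \emph{$p$-energy} $E^p(f)\coloneqq\norm{\,\abs{f'}\,}_{L^p(\mu)}$. A map $\psi\colon X\to Y$ has an \emph{energy measure}
\[
m_\psi\coloneqq\psi_*\bigl(\abs{\psi'}^p\mu\bigr).
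\]
If $m_\psi$ has a density $\Fill_\psi$ with respect to $\nu$, set
\[
E^p_q(\psi)\coloneqq\norm{\Fill_\psi}_{(q/p)^\vee}^{1/p},
\]
and otherwise set $E^p_q(\psi)\coloneqq\infty$. The \emph{Dirichlet stretch factor} $\SFfrom[\phi]$ is the least $C\in[0,\infty]$ such that $E^p[f\circ\phi]\le C\,E^q[f]$ for all maps $f$ from $Y$ to marked length spaces.
\end{definition}

These are the energies of \cite[Appendix~A]{Thu19}. For $p=q=2$ we write $\Dir=(E^2)^2$ and $\Emb=(E^2_2)^2$. For a PL map of elastic graphs, $\Fill_\psi(y)=\sum_{\psi(x)=y}\abs{\psi'(x)}$.

Arc length along a curve is usually singular with respect to $\mu$, so we measure curves through limits.

\begin{definition}
A \emph{marked curve} is a Lipschitz loop, or a Lipschitz arc with marked ends. A \emph{multi-curve} $c$ is a finite set of marked curves with positive weights. It has a weighted arc length measure $n_c$, with total mass $\ell(c)$. A \emph{smeared multi-curve} on $X$ is a sequence $\bc=(c_k)$ of multi-curves such that $n_{c_k}$ converges weakly to $n\mu$ for some $n\in L^\pd(\mu)$. We set $E_p(\bc)\coloneqq\norm{n}_\pd$.

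For a positive continuous function $\sigma$ on $Y$, let $Y_\sigma$ be $Y$ with its length element multiplied by $\sigma$, and let $\ell_\sigma$ denote length in $Y_\sigma$. Put
\[
E_q[\phi\circ\bc]\coloneqq\sup_\sigma\,\limsup_k\frac{\ell_\sigma[\phi\circ c_k]}{\norm{\sigma}_q}.
\]
The \emph{extremal length stretch factor} $\SFto[\phi]$ is the least $C$ such that $E_q[\phi\circ\bc]\le C\,E_p(\bc)$ for all $\bc$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $[\phi]\colon X\to G$ be a homotopy class of maps from an arbitrary elastic space to a measured graph, and let $1\le p\le q<\infty$. Then
\[
E^p_q[\phi]=\SFfrom[\phi]=\SFto[\phi].
\]
The common value $\Lambda$ is finite. If it is positive, there is
\begin{itemize}
\item a smeared multi-curve $\bc$ with $E_p(\bc)=1$ and $E_q[\phi\circ\bc]=\Lambda$; and
\item for $q>1$, a length graph $K$ and a map $f\colon G\to K$ with $E^q[f]=1$ and $E^p[f\circ\phi]=\Lambda$.
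\end{itemize}
\end{theorem}

We assume no doubling condition or Poincar\'e inequality, and $\mu$ need not have full support. The counterparts for $q=\infty$ are Propositions~\ref{prop:lip} and~\ref{prop:dual}.

When $X$ is a graph or an unmarked Riemannian manifold, ordinary multi-curves and classical extremal length give the same value of $\SFto[\phi]$ (Proposition~\ref{prop:classical}). Thus Theorem~\ref{thm:main} contains \eqref{eq:thurston}. It also says, for instance, that a homotopy class of maps from a compact Riemannian manifold of any dimension to an elastic graph has $\Emb[\phi]\le1$ exactly when $\EL[\phi\circ c]\le\EL[c]$ for every multi-curve $c$.

Thurston also proves that between graphs the infimum $\Emb[\phi]$ is attained. That clause does not extend to Lipschitz maps from general spaces.

\begin{example}
Let $X=[0,1]$ with $d\mu=\sqrt{x}\,dx$, let $G=[0,1]$, mark the ends of both, and let $\phi$ be the identity. Then $\Emb[\phi]=\Dir[\phi]=1/2$. A map with $\Emb(\psi)=1/2$ would minimize $\Dir$, and the only minimizer is $\sqrt{x}$.
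\end{example}

One would like to remove the hypothesis on the range too. This is impossible as the theorem stands, but a minimum formula survives if maps are also smeared.

\begin{definition}
A \emph{smeared map} in $[\phi]$ is a sequence of finitely supported probability distributions on $[\phi]$ whose mean energy measures converge weakly to a measure $g\nu$. Its energy is $\norm{g}_{(q/p)^\vee}^{1/p}$. Let $\widetilde E^p_q[\phi]$ be the infimum of these energies.
\end{definition}

\begin{theorem}\label{thm:range}
For a homotopy class $[\phi]\colon X\to Y$ of maps between arbitrary elastic spaces,
\[
\SFto[\phi]\le\SFfrom[\phi]=\widetilde E^p_q[\phi]\le E^p_q[\phi].
\]
The infimum $\widetilde E^p_q[\phi]$ is attained whenever it is finite. Each inequality can be strict, even for $p=q=2$ and maps between Riemannian surfaces.
\end{theorem}

We now return to a class $[\phi]\colon G_1\to G_2$ of maps between elastic graphs. For non-negative lengths $\ell$ on the edges of $G_2$, let $\Dir_\ell$ denote the energy of maps to $G_2$ with these lengths. Thurston considers the ratio
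\[
\DR(\ell)\coloneqq\frac{\Dir_\ell[\phi]}{\Dir_\ell[\id_{G_2}]},
\]
whose maximum is $\Emb[\phi]$. Call $\ell$ \emph{balanced} if the denominator equals $\sum_e\ell(e)^2/\alpha(e)$, that is, if the identity is harmonic.

To find the maximum he proposes an iteration \cite[\S6.2]{Thu19}. Given $\ell_n$, find a harmonic map $g\in[\phi]$ for these lengths, and set
\begin{equation}\label{eq:thurston-iter}
\ell_{n+1}(e)\coloneqq\alpha(e)\sum_{g(x)=y}\abs{g'(x)}\qquad\text{for generic $y\in e$.}
\end{equation}
Here $[\phi]$ is assumed to be \emph{essentially surjective}, meaning that all its maps are onto. He asks whether the iteration reaches the maximum from an open dense set of initial lengths, and whether the maximizers form a convex set \cite[\S6.5]{Thu19}. We answer both questions.

\begin{theorem}\label{thm:iter}
Let $[\phi]\colon G_1\to G_2$ be essentially surjective.
\begin{enumerate}
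\item For every choice of positive lengths $\ell_0$, the sequence $\ell_n$ converges projectively to a maximizer of $\DR$. For $n\ge1$,
\[
\eta^{1/(2n)}\Emb[\phi]\le\DR(\ell_n)\le\Emb[\phi],
\qquad\text{where}\quad
\eta=\frac{\min_e\ell_0(e)^2/\alpha(e)}{\sum_e\ell_0(e)^2/\alpha(e)}.
\]
\item The balanced maximizers of $\DR$, together with $0$, form a convex cone. The set of all maximizers need not be convex.
\end{enumerate}
\end{theorem}

The rate depends on neither $G_1$ nor $\phi$. A version holds for every elastic space as domain (Proposition~\ref{prop:iter}).

For the last result, the input consists of two elastic graphs with rational elastic constants written in binary, and a map taking vertices to vertices. The image of each edge is written out as an edge-path.

\begin{theorem}\label{thm:poly}
The number $\Emb[\phi]$ can be computed to within $2^{-k}$ in time polynomial in $k$ and the size of the input. Whether it is less than, equal to, or greater than $1$ can be decided in polynomial time.
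\end{theorem}

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:basic} has the easy inequalities and a separation lemma.
\item Sections~\ref{sec:lip} and~\ref{sec:dir} express the least Lipschitz and Dirichlet energies of a map to a graph in terms of curves.
\item Section~\ref{sec:emb} proves Theorems~\ref{thm:main} and~\ref{thm:range}.
\item Sections~\ref{sec:iter} and~\ref{sec:alg} prove Theorems~\ref{thm:iter} and~\ref{thm:poly}.
\item Appendix~\ref{sec:classical} compares smeared multi-curves with classical extremal length.
\end{itemize}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:range} use no results from \cite{Thu19}.

\subsection{Prior and related work}

The closest results are \eqref{eq:thurston} and its version for general exponents, \cite[Theorem~6]{Thu19}, whose proof is sketched there. Both require the domain to be a graph. When $G$ is an interval, Theorem~\ref{thm:main} is a form of the equality of capacity and modulus \cite{Zie,KS}. When $X$ is a surface, it is related to Strebel's theorem on annuli with prescribed ratios of moduli \cite{Str} and to the embedding criterion of Kahn, Pilgrim and Thurston \cite{KPT}. Nekrashevych \cite{Nek} has recently studied a similar energy for self-similar polytopal complexes of any dimension. He identifies its exponential growth rate under iteration, whereas we prove an exact identity for a single homotopy class.

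The idea of smearing maps, and the word, come from \cite{KPT}, which asks for such an energy that computes the lifted stretch factor of an embedding of surfaces. That stretch factor uses simple curves in finite covers. Theorem~\ref{thm:range} computes a different one, and we do not claim to solve their problem. Maximizing harmonic energy over metrics on the range goes back to Gerstenhaber and Rauch; see \cite{Mes}.

Several techniques are borrowed. Proposition~\ref{prop:lip} extends a theorem of White (see \cite{FM}) by equivariant Lipschitz extension, in the manner of Gu\'eritaud and Kassel \cite{GK}. Duality between modulus and measures on curves is developed in \cite{ADS}. Concavity in the $p$th powers of the variables, and an iteration like \eqref{eq:thurston-iter}, are familiar from operator norms of non-negative matrices \cite{Boy,Ste,BV}. Our convergence proof uses relative entropy as Arimoto does \cite{Ari}. The linear system in Section~\ref{sec:alg} is a weighted version of Benois's treatment of cancellation in free groups \cite{Ben}.

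\section{Sub-multiplicativity and separation}\label{sec:basic}

The function $\abs{f'}$ is bounded and upper semicontinuous. Its integral along a curve bounds the length of the image, and $\abs{(f\circ\psi)'}\le(\abs{f'}\circ\psi)\abs{\psi'}$. The identity $f_\sigma\colon Y\to Y_\sigma$ is bi-Lipschitz and satisfies
\begin{equation}\label{eq:conformal}
\abs{(f_\sigma\circ\psi)'}=(\sigma\circ\psi)\abs{\psi'}.
\end{equation}
If $m_k\to m$ weakly and $u$ is bounded and upper semicontinuous, then $\limsup\int u\,dm_k\le\int u\,dm$. Hence, for a smeared multi-curve $\bc$ with density $n$ and any map $f$ from $X$,
\begin{equation}\label{eq:holder}
\limsup_k\ell[f\circ c_k]\le\int\abs{f'}\,n\,d\mu\le E_p(\bc)\,E^p(f).
\end{equation}

\begin{proposition}\label{prop:easy}
We have $\SFto[\phi]\le\SFfrom[\phi]\le\widetilde E^p_q[\phi]\le E^p_q[\phi]$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:holder} to the maps in $[f_\sigma\circ\phi]$. Since $E^q[f_\sigma]\le\norm{\sigma}_q$, this gives the first inequality.

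For the second, take a smeared map with mean energy measures $m_k\to g\nu$, and a map $f$ from $Y$. Each $\psi\in[\phi]$ satisfies $E^p[f\circ\phi]^p\le\int\abs{f'}^p\,dm_\psi$. Averaging and passing to the limit,
\[
E^p[f\circ\phi]^p\le\int\abs{f'}^pg\,d\nu\le\norm{g}_{(q/p)^\vee}\,E^q(f)^p.
\]
Now minimize over $[f]$. The third inequality holds because a single map gives a constant smeared map.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $Z$ be a compact metric space with a finite measure $\nu$, let $1\le s<\infty$, and let $\cK$ be a non-empty convex set of finite positive measures on $Z$. Suppose that
\[
\inf_{m\in\cK}\int u\,dm\le\lambda\norm{u}_s
\]
for every positive continuous $u$. Then some sequence in $\cK$ converges weakly to a measure $g\nu$ with $\norm{g}_{s^\vee}\le\lambda$.
\end{lemma}

\begin{proof}
The set $B=\{g\nu\mid g\ge0,\ \norm{g}_{s^\vee}\le\lambda\}$ is convex, and it is weakly compact since $s^\vee>1$. Let $\cK^+$ be the set of measures that dominate an element of $\cK$. If $B$ missed the weak closure of $\cK^+$, the Hahn--Banach theorem would give a continuous $u$ with
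\[
\inf_{m\in\cK^+}\int u\,dm>\sup_{m\in B}\int u\,dm.
\]
This forces $u\ge0$, so the right side is $\lambda\norm{u}_s$. Adding a small constant to $u$ contradicts the hypothesis.

Positive measures of bounded mass form a compact metrizable set. So some sequence in $\cK^+$ converges to a point of $B$. A subsequence of the elements of $\cK$ that it dominates converges to a smaller measure, which also lies in $B$.
\end{proof}

\section{Minimizing Lipschitz energy}\label{sec:lip}

We use standard facts about a group acting freely on a locally finite metric tree; see \cite{CM}. An element $g\ne1$ has an axis $A_g$ and a translation length $\abs{g}$, with
\[
d(t,gt)=\abs{g}+2d(t,A_g).
\]
If $A_g$ and $A_h$ are disjoint, then $\abs{gh}=\abs{g}+\abs{h}+2d(A_g,A_h)$. Distinct axes have bounded intersection. Finitely many subtrees that meet pairwise have a common point.

\begin{proposition}\label{prop:lip}
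Let $\phi\colon X\to K$ be a map from a compact marked length space to a length graph. If $\ell[\phi\circ\gamma]\le\ell(\gamma)$ for every marked curve $\gamma$, then $[\phi]$ contains a $1$-Lipschitz map.
\end{proposition}

\begin{proof}
We may assume that $X$ and $K$ are connected. Let $T\to K$ be the universal cover, with deck group $\Pi$. Pull it back by $\phi$ to a cover $\widehat X\to X$, possibly disconnected, with the lifted length metric. We get a free action of $\Pi$ on $\widehat X$ and an equivariant map $\widehat\phi\colon\widehat X\to T$. The hypothesis on loops gives $\abs{g}\le d(x,gx)$ for all $x\in\widehat X$ and $g\ne1$. The hypothesis on arcs says that $\widehat\phi$ is $1$-Lipschitz on the set $\widehat M$ of lifts of marked points.

By Zorn's lemma, $\widehat\phi|_{\widehat M}$ has a maximal equivariant $1$-Lipschitz extension $u\colon S\to T$ to an invariant subset $S$. Suppose that $x\notin S$. Consider the following closed subtrees of $T$, omitting those of infinite radius:
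\begin{itemize}
\item for $a\in S$, the ball of radius $d(x,a)$ about $u(a)$;
\item for $g\ne1$, the neighborhood of $A_g$ of radius $r_g=\frac12\bigl(d(x,gx)-\abs{g}\bigr)$.
\end{itemize}
Any two of the balls meet, because $u$ is $1$-Lipschitz. A ball meets the neighborhood of an axis, because
\[
\abs{g}+2d(u(a),A_g)=d(u(a),gu(a))\le d(a,ga)\le2d(x,a)+d(x,gx)
\]
gives $d(u(a),A_g)\le d(x,a)+r_g$. The neighborhoods of two disjoint axes meet, because
\[
\abs{g}+\abs{h}+2d(A_g,A_h)=\abs{gh}\le d(x,ghx)\le d(x,gx)+d(x,hx)
\]
gives $d(A_g,A_h)\le r_g+r_h$. So every finite subfamily has a common point.

If the family involves a ball or two distinct axes, some finite intersection is compact. Otherwise the family is empty or all its members contain the same axis. In each case there is a point $t$ in all the subtrees. Setting $u(gx)=gt$ gives a larger equivariant $1$-Lipschitz extension, a contradiction.

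Thus $S=\widehat X$, and $u$ descends to a $1$-Lipschitz map $X\to K$. The geodesic homotopy from $\widehat\phi$ to $u$ is equivariant and is stationary on $\widehat M$, so this map lies in $[\phi]$.
\end{proof}

\section{Minimizing Dirichlet energy}\label{sec:dir}

We next show that \eqref{eq:holder} is sharp for maps to a graph.

\begin{proposition}\label{prop:dual}
Let $\phi\colon X\to K$ be a map from an elastic space to a length graph. There is a smeared multi-curve $\bc$ with $E_p(\bc)\le1$ and $\ell[\phi\circ c_k]=E^p[\phi]$ for all $k$.
\end{proposition}

\begin{proof}
If $E^p[\phi]=0$, take empty multi-curves. Otherwise let
\[
\cK=\{n_c\mid\ell[\phi\circ c]=1\}.
\]
This set is convex, since both $n_c$ and $\ell[\phi\circ c]$ are additive in $c$. It is not empty, since otherwise Proposition~\ref{prop:lip}, applied to rescalings of $X$, would give maps in $[\phi]$ with arbitrarily small Lipschitz constant.

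Let $\rho$ be positive and continuous, and put $a=\inf_{n_c\in\cK}\int\rho\,dn_c$. If $a>0$, then Proposition~\ref{prop:lip} applies to $X_{\rho/a}$ and gives $\psi\in[\phi]$ with $\abs{\psi'}\le\rho/a$. Hence $a\le\norm{\rho}_p/E^p[\phi]$, and this is also true if $a=0$. Apply Lemma~\ref{lem:sep} with $s=p$, and multiply all weights by $E^p[\phi]$.
\end{proof}

\section{Minimizing embedding energy}\label{sec:emb}

\subsection{Convexity and concavity}

Fix $\phi\colon X\to G$ as in Theorem~\ref{thm:main}. Let $\cE$ be the set of open edges of $G$, and put $\nu_e=\nu(e)$. We regard $\sigma\in\RR_{\ge0}^\cE$ as a function constant on each edge, so that $\norm{\sigma}_q^q=\sum_e\nu_e\sigma_e^q$. For positive $\sigma$, let $G_\sigma$ be $G$ with the length of $e$ multiplied by $\sigma_e$.

For a multi-curve $c$ on $X$, let $\tau_e(c)$ be the weighted length that the reduced representative of $\phi\circ c$ spends in $e$. The least length of $\phi\circ c$ in $G_\sigma$ is then $\pair{\tau(c),\sigma}=\sum_e\tau_e(c)\sigma_e$. Define
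\[
P\coloneqq\bigl\{\lim_k\tau(c_k)\bigm|\text{$\bc$ a smeared multi-curve, }E_p(\bc)\le1\bigr\},
\]
using those $\bc$ for which the limit exists. The set $P$ is bounded, since $\sum_e\tau_e(c)\le\Lip(\phi)\,\ell(c)$. It is closed by a diagonal argument, since the unit ball of $L^\pd$ is weak-$*$ sequentially compact. Set
\[
N(\sigma)\coloneqq\max_{\tau\in P}\pair{\tau,\sigma},\qquad
\Lambda\coloneqq\max_{\norm{\sigma}_q=1}N(\sigma).
\]
The function $N$ is convex, continuous and homogeneous. Approximating $\sigma$ by positive continuous functions shows that
\begin{equation}\label{eq:lower}
\Lambda\le\SFto[\phi].
\end{equation}

\begin{lemma}\label{lem:inf}
For positive $\sigma$,
\[
N(\sigma)^p=E^p[\phi\colon X\to G_\sigma]^p=\inf_{\psi\in[\phi]}\sum_e\sigma_e^p\,m_\psi(e).
\]
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:holder} and Proposition~\ref{prop:dual}. The sum on the right is at most $E^p(\psi\colon X\to G_\sigma)^p$, since it only omits the contribution of points mapping to vertices. Conversely, let $h\colon G\to G$ map each closed edge monotonically onto itself, fix the vertices, be constant near them, and be $(1+\epsilon)$-Lipschitz. Then $E^p(h\circ\psi\colon X\to G_\sigma)^p$ is at most $(1+\epsilon)^p$ times the sum.
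\end{proof}

For $x\in\RR_{\ge0}^\cE$, define
\[
\Phi(x)\coloneqq N(x^{1/p})^p,
\]
with powers taken coordinatewise. By Lemma~\ref{lem:inf}, $\Phi$ is an infimum of linear functions on the open orthant. So it is concave and homogeneous of degree one. The next lemma is the key step.

\begin{lemma}\label{lem:diff}
The function $\Phi$ is differentiable at every positive $x$. If $\psi_j\in[\phi]$ and $\sum_ex_em_{\psi_j}(e)\to\Phi(x)$, then $m_{\psi_j}(e)\to\partial_e\Phi(x)$ for every edge $e$.
\end{lemma}

\begin{proof}
The vectors $(m_{\psi_j}(e))_e$ are bounded because $x$ is positive. Let $m$ be a limit point, and choose $\tau\in P$ with $\pair{\tau,x^{1/p}}=N(x^{1/p})$. For all positive $y$,
\[
\pair{\tau,y^{1/p}}^p\le\Phi(y)\le\pair{m,y},
\]
with equality throughout at $y=x$. Both outer functions are smooth. Hence $\Phi$ is differentiable at $x$ with gradient $m$, and in particular the limit point is unique.
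\end{proof}

We can also spread energy evenly along each edge, even when $m_\psi$ is singular.

\begin{lemma}\label{lem:even}
For $\psi\in[\phi]$ and $\epsilon>0$, there is $\chi\in[\phi]$ such that $m_\chi\ll\nu$ and $\Fill_\chi\le m_\psi(e)/\nu_e+\epsilon$ on each edge $e$.
\end{lemma}

\begin{proof}
We take $\chi=h\circ\psi$, where $h$ fixes the vertices and maps each closed edge monotonically onto itself. Then $m_\chi\le h_*(\abs{h'}^pm_\psi)$.

Identify $e$ with $(0,\alpha)$. Let $g\,dy$ be the absolutely continuous part of $m_\psi|_e$, and put $\bar g=m_\psi(e)/\alpha$. Suppose first that $p>1$. By Lusin's theorem there is a compact set $S\subset(0,\alpha)$, of measure $\abs{S}$ as close to $\alpha$ as we like, on which $g$ is continuous and which is null for the singular part of $m_\psi$. For small $\delta>0$, put
\[
b=\kappa\,(g+\delta)^{-1/(p-1)}\mathbf 1_S,\qquad h(y)=\int_0^yb,
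\]
with $\kappa$ chosen so that $h(\alpha)=\alpha$. The function $b$ is bounded and upper semicontinuous, so $\abs{h'}\le b$ everywhere on $e$. Also $h$ is constant near the vertices. Therefore
\[
h_*\bigl(\abs{h'}^pm_\psi|_e\bigr)\le h_*(b^pg\,dy)\le\kappa^{p-1}h_*(b\,dy)=\kappa^{p-1}\,dy.
\]
Jensen's inequality gives $\kappa^{p-1}\le(\alpha/\abs{S})^p(\bar g+\delta)$. This is as close to $\bar g$ as we like, and $\bar g\,dy=(m_\psi(e)/\nu_e)\,\nu$ on $e$.

If $p=1$, choose a compact set $S$ of positive measure that is null for the singular part and on which $g\le\bar g$. Taking $b=(\alpha/\abs{S})\mathbf 1_S$ gives $h_*(bg\,dy)\le\bar g\,dy$.
\end{proof}

\subsection{Graphs as ranges}

We record one consequence of the equality case of H\"older's inequality. Suppose that $q>1$, $\norm{\sigma}_q=1$, $\tau\in P$ and $\pair{\tau,\sigma}=\Lambda$. Then $\sigma$ maximizes $\pair{\tau,\cdot}$ on the unit sphere, so
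\begin{equation}\label{eq:eigen}
\tau_e=\Lambda\,\nu_e\,\sigma_e^{q-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:easy} and \eqref{eq:lower}, the equalities will follow once we show $E^p_q[\phi]\le\Lambda$.

Put $s=q/p$, so that $\Lambda^p$ is the maximum of $\Phi$ on the set $\sum_e\nu_ex_e^s=1$. For $\epsilon>0$, maximize instead
\[
\Phi(x)+\epsilon\sum_e\log x_e
\]
on this set. The maximum is attained at a positive $x$, where $\Phi$ is differentiable. So there is a Lagrange multiplier $\kappa$ with
\[
\partial_e\Phi(x)+\epsilon/x_e=\kappa\,\nu_e\,x_e^{s-1}\qquad\text{for all $e$.}
\]
Multiply by $x_e$ and sum. By homogeneity, $\kappa=\Phi(x)+\epsilon\abs{\cE}\le\Lambda^p+\epsilon\abs{\cE}$. Since $\partial_e\Phi(x)/\nu_e<\kappa x_e^{s-1}$, Lemmas~\ref{lem:diff} and~\ref{lem:even} give a map $\chi\in[\phi]$ with $\Fill_\chi\le\kappa x_e^{s-1}$ on each edge. As $\norm{x^{s-1}}_{s^\vee}=1$, we get $E^p_q(\chi)^p\le\kappa$. Now let $\epsilon\to0$.

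For the remaining claims, suppose $\Lambda>0$. Choose $\sigma$ with $\norm{\sigma}_q=1$ and $\tau\in P$ with $\pair{\tau,\sigma}=\Lambda$, and let $\bc$ represent $\tau$. Then $E_p(\bc)\le1$ and $E_q[\phi\circ\bc]\ge\Lambda=\SFto[\phi]$, so both are equalities.

Now let $q>1$, and call $e$ \emph{null} if $\sigma_e=0$. Let $K$ be obtained from $G$ by collapsing the null edges and scaling the others by $\sigma$. The quotient map $f\colon G\to K$ has $E^q(f)=1$. It suffices to show that $E^p(g)\ge\Lambda$ for each $g\in[f\circ\phi]$.

By compactness of $X$, the tracks of a homotopy from $g$ to $f\circ\phi$ are homotopic, relative to their ends, to paths of length at most some $D$. Let $\gamma$ be a marked curve, and suppose the reduced form of $\phi\circ\gamma$ crosses null edges $j$ times. We claim that
\begin{equation}\label{eq:cut}
\ell(g\circ\gamma)\ge\pair{\tau(\gamma),\sigma}-4Dj.
\end{equation}
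A reduced path or loop without null edges remains reduced in $K$, which settles the case $j=0$. If $j>0$, deleting the null edges leaves at most $2j$ such paths. By lifting to the universal cover of $G$, we find non-overlapping subarcs of $\gamma$ whose images under $\phi$ are homotopic to these paths relative to their ends. Replacing $f\circ\phi$ by $g$ shortens each reduced path by at most $2D$. This proves \eqref{eq:cut}.

By \eqref{eq:eigen}, $\tau$ vanishes on the null edges. So the weighted sum of $j$ over the components of $c_k$ tends to $0$. Summing \eqref{eq:cut}, and arguing as for \eqref{eq:holder}, gives
\[
\Lambda\le\limsup_k\int\abs{g'}\,dn_{c_k}\le E^p(g).\qedhere
\]
\end{proof}

When $X$ is a graph, the maps in this proof can all be taken to be PL. One straightens each edge in Lemma~\ref{lem:inf} and takes $S$ to be a finite union of intervals in Lemma~\ref{lem:even}. So our infima agree with those of \cite{Thu19}.

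\subsection{General ranges}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose that $C=\SFfrom[\phi]$ is finite. Let $\cK$ be the convex hull of $\{m_\psi\mid\psi\in[\phi]\}$. For a positive continuous function $u=\sigma^p$ on $Y$, Equation~\eqref{eq:conformal} gives
\[
\inf_{m\in\cK}\int u\,dm=E^p[f_\sigma\circ\phi]^p\le C^p\norm{\sigma}_q^p=C^p\norm{u}_{q/p}.
\]
Lemma~\ref{lem:sep} now gives a smeared map of energy at most $C$. With Proposition~\ref{prop:easy}, this proves everything but strictness, which is shown by the next two examples.
\end{proof}

In both examples $p=q=2$.

\begin{example}
Let $X=S^1\times[0,1]$ and $Y=S^1\times[0,2]$ be flat cylinders with their area measures, and let $\phi$ be the inclusion. Averaging $\phi$ with its translate by $1$ shows that $\SFfrom[\phi]^2\le1/2$.

On the other hand, $\abs{\psi'}^2$ dominates the Jacobian of any map $\psi$, so $m_\psi\ge\nu|_{\psi(X)}$ by the area formula. If $\psi(X)$ has positive area, then $\Emb(\psi)\ge1$. If it has zero area and $\psi\in[\phi]$, then $m_\psi$ is non-zero and singular. Thus $\Emb[\phi]\ge1$.
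\end{example}

\begin{example}
The identity of the round $2$-sphere has $\SFto=0$, since all loops are contractible. It has $\SFfrom=1$, since $\Dir[\id]$ is at least the area and so is positive.

A gap can occur even for a contractible range. Let $X$ be a tripod with unit legs and marked ends. Let $Y$ be a round hemisphere whose equator has length $3$, with $\nu$ equal to arc length on the equator. Let $\phi$ send the ends of $X$ to three equally spaced marked points of the equator.

If a multi-curve joins ends $i$ and $j$ with total weight $w_{ij}$, routing it along the equator gives $\ell_\sigma[\phi\circ c]^2\le\norm{\sigma}_2^2\sum w_{ij}^2$. The multi-curve covers leg $i$ with weight at least $w_{ij}+w_{ik}$, and the squares of these three numbers sum to at least $2\sum w_{ij}^2$. Hence $\SFto[\phi]^2\le1/2$.

The angular distances $\theta_i$ from any point of $Y$ to the marked points satisfy $\sum\cos\theta_i=0$. Since $\arccos^2$ is convex, $\sum\theta_i^2\ge3(\pi/2)^2$, and so $\Dir[\phi]\ge3(3/4)^2$. As $\Dir(\id_Y)=3$, we get $\SFfrom[\phi]^2\ge9/16$.
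\end{example}

\section{Iterating to the optimum}\label{sec:iter}

\subsection{Convergence}

Keep the setting of Theorem~\ref{thm:main}, with $1<p=q<\infty$. We assume that for each edge $e$ some $\tau\in P$ has $\tau_e>0$; an edge without this property has no effect on $N$. For non-zero $\sigma$, put
\[
R(\sigma)\coloneqq\frac{N(\sigma)^p}{\norm{\sigma}_p^p},\qquad
\pi_e(\sigma)\coloneqq\frac{\nu_e\sigma_e^p}{\norm{\sigma}_p^p}.
\]
Thus $\max R=\Lambda^p$, and $\pi(\sigma)$ is a probability vector that determines $\sigma$ up to scale. For positive $\sigma$, define
\[
\lambda_e(\sigma)\coloneqq\frac{\partial_e\Phi(\sigma^p)}{\nu_e},\qquad
\Iter(\sigma)_e\coloneqq\sigma_e\,\lambda_e(\sigma)^{1/(p-1)}.
\]
Since $\Phi$ is concave and homogeneous,
\begin{equation}\label{eq:tangent}
N(\xi)^p\le\sum_e\nu_e\lambda_e(\sigma)\,\xi_e^p\qquad\text{for all $\xi\ge0$,}
\end{equation}
with equality at $\xi=\sigma$. Taking $\xi$ supported on one edge shows that $\lambda_e(\sigma)>0$. So $\Iter$ preserves positivity, and it commutes with scaling.

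\begin{proposition}\label{prop:iter}
Let $\sigma_0$ be positive, let $\sigma_{n+1}=\Iter(\sigma_n)$, and let $\eta=\min_e\pi_e(\sigma_0)$. Then $R(\sigma_n)\ge\eta^{1/(n\pd)}\Lambda^p$ for $n\ge1$, and $\sigma_n$ converges projectively to a maximizer of $R$.
\end{proposition}

\begin{proof}
Consider one step, from $\sigma$ to $\sigma^+=\Iter(\sigma)$, normalized so that $\norm{\sigma}_p=1$. Abbreviate $\lambda_e=\lambda_e(\sigma)$ and $\pi_e=\pi_e(\sigma)$, and put $Z=\sum_e\pi_e\lambda_e^\pd$. Then
\[
\norm{\sigma^+}_p^p=Z,\qquad\pi_e(\sigma^+)=\pi_e\lambda_e^\pd/Z.
\]
By Jensen's inequality, $R(\sigma)=\sum_e\pi_e\lambda_e\le Z^{1/\pd}$. The function $N$ is convex and homogeneous, with $\partial_eN(\sigma)=R(\sigma)^{-1/\pd}\nu_e\lambda_e\sigma_e^{p-1}$. Therefore $N(\sigma^+)\ge\pair{\nabla N(\sigma),\sigma^+}=R(\sigma)^{-1/\pd}Z$, and
\begin{equation}\label{eq:monotone}
R(\sigma^+)\ge\bigl(Z/R(\sigma)\bigr)^{p-1}\ge Z^{1/\pd}\ge R(\sigma).
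\end{equation}

Now let $\sigma^*$ be any maximizer of $R$ of norm $1$, and put $\pi^*=\pi(\sigma^*)$. By \eqref{eq:eigen}, $P$ contains the vector $\tau_e=\Lambda\nu_e(\sigma_e^*)^{p-1}$. Set
\[
\xi_e=\sigma_e^*\lambda_e^{-1/(p-1)},\qquad H=\sum_e\pi_e^*\lambda_e^{-1/(p-1)}.
\]
Then $N(\xi)\ge\pair{\tau,\xi}=\Lambda H$, while \eqref{eq:tangent} gives $N(\xi)^p\le H$. Hence $H^{p-1}\le\Lambda^{-p}$. By concavity of the logarithm,
\begin{equation}\label{eq:geomean}
\sum_e\pi_e^*\log\lambda_e\ge\log\Lambda^p.
\end{equation}

Let $D_n=\sum_e\pi_e^*\log\bigl(\pi_e^*/\pi_e(\sigma_n)\bigr)$ be the relative entropy, with $0\log0=0$. Then $D_n\ge0$ and $D_0\le\log(1/\eta)$. Applying \eqref{eq:monotone} and \eqref{eq:geomean} to the step from $\sigma_n$ gives
\[
D_n-D_{n+1}=\pd\sum_e\pi_e^*\log\lambda_e-\log Z\ge\pd\log\frac{\Lambda^p}{R(\sigma_{n+1})}\ge0.
\]
Sum over the first $n$ steps and use that $R(\sigma_n)$ is non-decreasing. This gives
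\[
n\pd\log\bigl(\Lambda^p/R(\sigma_n)\bigr)\le\log(1/\eta),
\]
which is the stated bound.

In particular, every projective limit point of $(\sigma_n)$ maximizes $R$. Take $\sigma^*$ to be such a limit point. Then $D_n$ is non-increasing and tends to $0$ along a subsequence. So $D_n\to0$, and $\pi(\sigma_n)\to\pi^*$.
\end{proof}

\subsection{The set of maximizers}

\begin{proposition}\label{prop:cone}
For $p=q=2$, the maximizers of $R$, together with $0$, form a convex cone.
\end{proposition}

\begin{proof}
Let $\sigma^1$ and $\sigma^2$ be maximizers. By \eqref{eq:eigen} and scaling, there are smeared multi-curves $\bc^i$ with densities $n_i$ such that
\[
\norm{n_i}_2\le\norm{\sigma^i}_2/\Lambda,\qquad\lim_k\tau_e(c^i_k)=\nu_e\sigma^i_e.
\]
By Theorem~\ref{thm:main}, there are maps $\psi_j\in[\phi]$ with $E^2_2(\psi_j)\to\Lambda$. The linear operator $L_j\sigma=(\sigma\circ\psi_j)\abs{\psi_j'}$, with values in $L^2(\mu)$, has norm at most $E^2_2(\psi_j)$. Since $m_{\psi_j}$ gives no mass to vertices, for positive $\sigma$ the function $L_j\sigma$ is almost everywhere the local Lipschitz constant of $\psi_j\colon X\to G_\sigma$. So \eqref{eq:holder} and continuity in $\sigma$ give $\int n_iL_j\sigma^i\,d\mu\ge\norm{\sigma^i}_2^2$. It follows that
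\[
\norm{L_j\sigma^i-\Lambda^2n_i}_2^2\le\bigl(E^2_2(\psi_j)^2-2\Lambda^2+\Lambda^2\bigr)\norm{\sigma^i}_2^2\longrightarrow0.
\]
Put $\sigma=\sigma^1+\sigma^2$. Then $L_j\sigma\to\Lambda^2(n_1+n_2)$, so $\norm{n_1+n_2}_2\le\norm{\sigma}_2/\Lambda$. Using the union of $\bc^1$ and $\bc^2$ in the definition of $N$, we obtain
\[
\norm{\sigma}_2^2\le N(\sigma)\,\norm{n_1+n_2}_2\le N(\sigma)\,\norm{\sigma}_2/\Lambda.
\]
So $\sigma$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Take $X=G_1$, $G=G_2$, $p=q=2$ and $\sigma=\ell/\alpha$. We have $\Dir_\ell[\phi]=N(\sigma)^2$. For positive $\ell$ this is Lemma~\ref{lem:inf}, and it extends to all $\ell$ because $\Dir_\ell[\phi]$ is continuous in $\ell$ \cite[\S5.3]{Thu19}.

For positive $\ell$, let $g$ be a harmonic representative, and let $\psi$ be the same map with range $G_2$. The sum in \eqref{eq:thurston-iter} equals $\sigma_e\Fill_\psi(y)$, and it does not depend on the generic point $y\in e$ \cite[\S6.2]{Thu19}. Since $\psi$ attains the infimum in Lemma~\ref{lem:inf}, Lemma~\ref{lem:diff} gives $\Fill_\psi=\lambda_e(\sigma)$ on $e$. Thus \eqref{eq:thurston-iter} is our map $\Iter$. Since $g$ is onto, each $\lambda_e(\sigma)$ is positive. So $N$ depends on every coordinate, and the standing assumption of this section holds.

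We have $R(\sigma)\le\DR(\ell)\le\Emb[\phi]=\max R$. Hence the maximizers of $R$ are exactly the balanced maximizers of $\DR$. The positive assertions now follow from Propositions~\ref{prop:iter} and~\ref{prop:cone}.

For the negative one, let $G_2$ have edges $e_1,e_2,e_3$ joining an unmarked center to marked vertices $v_1,v_2,v_3$, and an edge $e_4$ joining $v_2$ to a marked vertex $v_4$. Let $G_1$ be the same graph with $v_2$ unmarked. Let all elastic constants be $1$, and let $\phi$ be the identity, so that $\DR\le1$. Recall that a map of constant speed on each edge is harmonic exactly when, at each unmarked vertex, the total tension in any one direction is at most the total in the others \cite[\S5.1]{Thu19}.

For $\ell=(3,3,3,3)$, the identity is harmonic on both graphs. For $\ell=(5,1,1,2)$, moving the center a distance $1$ into $e_1$ gives tensions $(4,2,2,2)$, and this map is also harmonic on both graphs. So $\DR=1$ in each case. For the sum $\ell=(8,4,4,5)$, the identity is harmonic on $G_2$ but fails to be harmonic on $G_1$ at $v_2$. So $\DR<1$ there.
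\end{proof}

\section{Polynomial time}\label{sec:alg}

Let $\phi\colon G_1\to G_2$ be given as in Theorem~\ref{thm:poly}. Subdivide $G_1$, sharing each elastic constant equally among the pieces, so that every edge is either collapsed to a vertex or mapped onto one edge. Call edges of the second kind \emph{live}.

For positive lengths $\ell$ on $G_2$, call non-negative lengths $r$ on $G_1$ \emph{admissible} if $r(\gamma)\ge\ell[\phi\circ\gamma]$ for every marked curve $\gamma$ given by an edge-path. We use the following from \cite[\S5.3]{Thu19}:
\begin{equation}\label{eq:qp}
\Dir_\ell[\phi]=\min_{r\text{ admissible}}\ \sum_a\frac{r(a)^2}{\alpha(a)},
\end{equation}
and it suffices to test admissibility on curves that cross each edge at most twice. There can be exponentially many such curves, so we first need a shorter description.

\subsection{A small linear system}

Call an edge-path in $G_1$ \emph{null} if its image is a null-homotopic closed path. Write $a^-$ and $a^+$ for the start and end of an oriented edge $a$, and $\bar a$ for its reverse. The null paths are generated from trivial paths and collapsed edges by two operations: concatenation, and passing from $z$ to $az\bar b$, where $a$ and $b$ are live and $\phi(a)=\phi(b)$. By closing under these operations, we can list in polynomial time the pairs of vertices $(s,t)$ that are joined by a null path.

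Introduce a variable $\delta(s,t)$ for each such pair, and a variable $h(a)$ for each live oriented edge. Put $k(a)=h(a)+r(a)-\ell(\phi(a))$. Consider the following inequalities, each imposed whenever all its variables exist:
\begin{equation}\label{eq:lp1}
\begin{aligned}
\delta(s,s)&\le0,\\
\delta(s,u)&\le\delta(s,t)+\delta(t,u),\\
\delta(a^-,a^+)&\le r(a)&&\text{for $a$ collapsed},\\
\delta(a^-,b^-)&\le r(a)+\delta(a^+,b^+)+r(b)&&\text{for $a,b$ live, $\phi(a)=\phi(b)$};
\end{aligned}
\end{equation}
\begin{equation}\label{eq:lp2}
\begin{aligned}
h(b)&\le k(a)+\delta(a^+,b^-)&&\text{for $a,b$ live, $\phi(b)\ne\phi(\bar a)$},\\
h(b)&\le\delta(s,b^-)&&\text{for $b$ live, $s$ marked},\\
0&\le k(a)+\delta(a^+,s)&&\text{for $a$ live, $s$ marked}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
Non-negative lengths $r$ are admissible if and only if \eqref{eq:lp1} and \eqref{eq:lp2} have a solution $(\delta,h)$.
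\end{lemma}

\begin{proof}
Suppose there is a solution. By induction, \eqref{eq:lp1} gives $\delta(s,t)\le r(z)$ for every null path $z$ from $s$ to $t$. Take a loop $\gamma$ with non-trivial image, and keep track of the edges that survive cyclic reduction of the image. This writes $\gamma$ cyclically as $a_1z_1\cdots a_jz_j$, with each $z_i$ null and $\phi(a_1)\cdots\phi(a_j)$ cyclically reduced. Summing the first line of \eqref{eq:lp2} around the cycle gives
\[
r(\gamma)\ge\sum_i\ell(\phi(a_i))=\ell[\phi\circ\gamma].
\]
A marked arc with non-trivial image similarly has the form $z_0a_1z_1\cdots a_jz_j$. For it we use the other two lines of \eqref{eq:lp2} at the ends.

Conversely, let $r$ be admissible. Take $\delta(s,t)$ to be the least $r$-length of a null path from $s$ to $t$, so that \eqref{eq:lp1} holds. Then \eqref{eq:lp2} is a system of difference constraints on a weighted directed graph. Its vertices are the live oriented edges and one extra vertex at which $h=0$. Such a system is solvable unless there is a simple cycle of negative weight. A simple cycle yields a loop or marked arc $\gamma$ of the form above, and its weight is $r(\gamma)-\ell[\phi\circ\gamma]\ge0$.
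\end{proof}

\subsection{Computing the energy}

We quote two results. A convex quadratic program with rational data can be solved exactly in polynomial time \cite{KTK}. A linear function can be maximized to accuracy $2^{-k}$ over a convex body, in time polynomial in $k$ and the size of the data, given inner and outer balls and a polynomial-time weak membership test \cite[\S4.3]{GLS}. Such a test may err within a prescribed distance of the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By \eqref{eq:qp} and Lemma~\ref{lem:lp}, we can compute $\Dir_\ell[\phi]=N(\ell/\alpha)^2$ in polynomial time for positive rational $\ell$. The function $N$ is Lipschitz for $\norm{\cdot}_2$ with constant $\Lambda$. Moreover $\Lambda^2\le\Emb(\phi)$ for the representative $\phi$ that is linear on edges, and this number has polynomial bit size. By approximating square roots, we can therefore evaluate $\Phi$ at any rational $x\ge0$ to accuracy $2^{-k}$ in polynomial time.

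This gives a weak membership test for
\[
\Bigl\{(x,t)\Bigm|x\ge0,\ \sum_e\alpha(e)x_e\le1,\ -1\le t\le\Phi(x)\Bigr\}.
\]
This body is convex because $\Phi$ is concave. Since $0\le\Phi\le\Emb(\phi)$ on the simplex, it has explicit inner and outer balls of polynomial bit size. The maximum of $t$ on it is $\Emb[\phi]$, which proves the first claim.

For the second claim, we show that $\lambda=\Emb[\phi]$ cannot be too close to $1$ without being equal to it. We may assume $\lambda>0$. List the non-constant marked curves that cross each edge at most twice. Let $w_i$ count the crossings of the $i$th curve with each edge of $G_1$, and let $v_i$ count the crossings of its reduced image with each edge of $G_2$. These are integer vectors with polynomially bounded entries. Write $\EL(w)=\sum_e\alpha(e)w(e)^2$ on either graph. Lagrange duality in \eqref{eq:qp}, followed by maximizing over $\ell$, gives
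\[
\lambda=\max_{t\ge0,\ t\ne0}\frac{\EL(\sum_it_iv_i)}{\EL(\sum_it_iw_i)}.
\]

Choose a maximizer $t$ with minimal support. The $w_i$ in its support are linearly independent. Otherwise we could move $t$ along a linear relation among them. This keeps the denominator fixed, and $t$ stays non-negative exactly on a compact interval, because the $w_i$ are non-negative and non-zero. The numerator is convex on that interval, so an endpoint is a maximizer with smaller support.

On the support of $t$, the numerator and denominator are quadratic forms with rational matrices $U$ and $V$. Their order is at most the number of edges of $G_1$, their entries have polynomial bit size, and $V$ is positive definite. Since $t$ is a critical point of their ratio, $\det(U-\lambda V)=0$.

Thus $\lambda-1$ is a root of a non-zero integer polynomial with coefficients at most $2^L$ in absolute value, where $L$ is a fixed polynomial in the size of the input. By Cauchy's bound, either $\lambda=1$ or $\abs{\lambda-1}\ge2^{-L-1}$. Computing $\lambda$ to within $2^{-L-3}$ distinguishes the three cases.
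\end{proof}

\appendix
\section{Classical extremal length}\label{sec:classical}

For an ordinary multi-curve $c$ on an elastic space, define
\[
E_p[c]\coloneqq\sup_\rho\frac{\ell_\rho[c]}{\norm{\rho}_p},
\]
where $\rho$ runs over non-negative Borel functions and $\ell_\rho[c]$ is the infimum of $\int\rho\,dn_{c'}$ over multi-curves $c'$ homotopic to $c$. Then $\EL[c]=E_2[c]^2$ is the usual extremal length. In the notation of Section~\ref{sec:emb}, $E_q[\phi\circ c]$ is the maximum of $\pair{\tau(c),\sigma}$ over $\norm{\sigma}_q=1$, since averaging $\rho$ over each edge does not increase its norm. On an elastic graph this gives the formula for extremal length used in \cite{Thu19}.

\begin{proposition}\label{prop:classical}
In Theorem~\ref{thm:main}, suppose that $X$ is a measured graph, or an unmarked compact Riemannian manifold with its volume measure and possibly with smooth boundary. Then
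\[
\SFto[\phi]=\sup_c\frac{E_q[\phi\circ c]}{E_p[c]},
\]
where $c$ runs over ordinary multi-curves.
\end{proposition}

\begin{proof}
For positive $\sigma$, take $\rho$ to be the local Lipschitz constant of a map $X\to G_\sigma$ in $[\phi]$. Minimizing over the map gives $\pair{\tau(c),\sigma}\le E_p[c]\,N(\sigma)$. So the supremum is at most $\Lambda$. For the reverse inequality, it suffices to show that every smeared multi-curve $\bc$, with density $n$, satisfies
\begin{equation}\label{eq:limsup}
\limsup_kE_p[c_k]\le\norm{n}_\pd.
\end{equation}

If $X$ is a graph, the reduced form of $c_k$ has arc length measure $w_k\mu\le n_{c_k}$, with $w_k$ constant on each edge. We have $E_p[c_k]\le\norm{w_k}_\pd$, and every limit point of $(w_k)$ is at most $n$ almost everywhere. This gives \eqref{eq:limsup}.

If $X$ is a manifold, extend it past its boundary and embed the extension in a Euclidean space. Define a random map $\theta\colon X\to X$ in three steps. First push $X$ into its interior by an embedding $C^1$-close to the identity. Then add a small random vector with a smooth, compactly supported density. Finally, project to the nearest point of the manifold. Given $\epsilon>0$, we can arrange that $\theta$ is always homotopic to the identity, is $(1+\epsilon)$-Lipschitz, and satisfies $\theta_*\mu\le(1+\epsilon)\mu$. Since the projection is a submersion, the law of $\theta(x)$ has a density $k(x,y)$ that is jointly continuous.

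Put $g_j(y)=\int k(x,y)\,dn_{c_j}(x)$. For every Borel $\rho\ge0$, averaging over $\theta$ gives
\[
\ell_\rho[c_j]\le\mathbb E\int\rho\,dn_{\theta\circ c_j}\le(1+\epsilon)\int\rho\,g_j\,d\mu.
\]
Hence $E_p[c_j]\le(1+\epsilon)\norm{g_j}_\pd$. The functions $g_j$ converge uniformly to $g(y)=\int k(x,y)n(x)\,d\mu(x)$. The operator $n\mapsto g$ has norm at most $1+\epsilon$ on $L^1$ and on $L^\infty$, and therefore on $L^\pd$. Letting $\epsilon\to0$ proves \eqref{eq:limsup}.
\end{proof}

\end{document}
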